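\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\car}{\operatorname{char}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\def\card{\#\,}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On decomposing any matrix into three idempotents with constrained coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

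\maketitle

\begin{abstract}
Rabanovich and de Seguins Pazzis proved that every square matrix over a field can be written $aP+bQ+cR$ with $P,Q,R$ idempotent. We show that, over every field, $(a,b,c)$ can be taken in any given affine plane that meets $(\K^*)^3$. For example, one may require $a=1$, or $a+b+c=1$. For matrices of size at least $5$ over a large field, we find all the affine subspaces with this property; lines occur only in characteristic $2$. The main tool is a theorem that prescribes all three coefficients and all three ranks for matrices without a large eigenspace.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $n$ is a positive integer. Let $x=(x_1,x_2,x_3)\in\K^3$. Following \cite{dSPLC3}, except that we allow zero coefficients, we call $A\in\Mat_n(\K)$ an \textbf{$x$-composite} if
$$A=x_1P_1+x_2P_2+x_3P_3$$
for some idempotents $P_1,P_2,P_3$ of $\Mat_n(\K)$. We add \textbf{with ranks $r$} if they can be chosen so that $(\rk P_1,\rk P_2,\rk P_3)=r$. The point $x$ is \textbf{proper} if $x_1x_2x_3\neq0$.

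\vskip 2mm
\noindent A subset $H$ of $\K^3$ is \textbf{universal} for $\Mat_n(\K)$ if each matrix of $\Mat_n(\K)$ is an $x$-composite for some $x\in H$. That $\K^3$ is universal was proved by Rabanovich \cite{Rabanovich} in characteristic $0$, and by de Seguins Pazzis \cite[Theorem 1]{dSPLC3} in general. The latter theorem also states that two idempotents do not suffice when $n\geq4$. The number of summands is thus optimal, and we ask how much freedom is needed in the coefficients.

\begin{theo}[Main theorem]\label{main}
Let $H$ be an affine subspace of $\K^3$ that contains a proper point. Then $H$ is universal for $\Mat_n(\K)$, for every $n$, in each of the following cases:
\begin{enumerate}[(a)]
\item $\dim H\geq2$;
\item $\car(\K)=2$ and $H$ is a line of the plane $x_1+x_2+x_3=0$.
\end{enumerate}
If $n\geq5$ and $\card\K>9(n+1)^3$, then no other affine subspace of $\K^3$ is universal for $\Mat_n(\K)$.
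\end{theo}

For instance, every square matrix over every field has a decomposition of each of the forms
$$P+aQ+bR,\qquad a(P-Q)+bR,\qquad aP+bQ+(1-a-b)R,$$
with $P,Q,R$ idempotent. Two coefficients cannot be prescribed in general. We do not determine the universal points and lines when $n\leq4$ or when $\K$ is small.

\vskip 2mm
\noindent Let $m(A)$ be the number of non-constant invariant factors of $A$. This is also the largest geometric multiplicity of an eigenvalue of $A$ in an algebraic closure of $\K$. Theorem \ref{main} rests on the following result.

\begin{theo}\label{ranks}
Assume $\card\K\geq3$. Let $A\in\Mat_n(\K)$, let $x$ be proper, and let $r\in\Z^3$ satisfy $\tr A=r_1x_1+r_2x_2+r_3x_3$. Then $A$ is an $x$-composite with ranks $r$ in each of the following cases:
\begin{enumerate}[(a)]
\item $|r_1-\frac n2|+|r_2-\frac n2|+|r_3-\frac n2|\leq\frac n2-m(A)$;
\item $n$ is odd, $m(A)<\frac n2$, and each $r_i$ equals $\frac{n-1}2$ or $\frac{n+1}2$.
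\end{enumerate}
\end{theo}

\begin{cor}\label{conseq}
Let $A\in\Mat_n(\K)$, the field $\K$ being arbitrary.
\begin{enumerate}[(i)]
\item If $m(A)<\frac n2$, then for all $b,c\in\K^*$ there is an $a\in\K^*$ such that $A$ is an $(a,b,c)$-composite.
\item If $\tr A=t.1_\K$ for an integer $t$ with $n+m(A)\leq t\leq 2n-m(A)$, then $A$ is a sum of three idempotents.
\item If $\car(\K)=p>0$, $m(A)\leq\frac{n-3p}2$ and $x$ is proper, then $A$ is an $x$-composite iff $\tr A\in\F_px_1+\F_px_2+\F_px_3$.
\end{enumerate}
\end{cor}

The closest earlier results that we know of are due to de Seguins Pazzis. Section 6 of \cite{dSPnote} gives control of a coefficient for the enlarged matrices $A\oplus\alpha I_n$. For the so-called well-partitioned matrices, the method of \cite{dSPLC3,dSPnote} yields cases of Theorem \ref{ranks} in which two of the ranks are close to $\frac n2$. In \cite{dSPinfinite}, the three-idempotent theorem is extended to infinite-dimensional spaces. Using results from that paper, we extend cases (a) and (b) of Theorem \ref{main} in the same way (Corollary \ref{infinite}).

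Theorem \ref{ranks} solves an instance of the additive Deligne--Simpson problem, with no irreducibility requirement. Its condition (a) is the fundamental-region inequality at the central vertex of the associated quiver, so over the complex numbers it is largely covered by the work of Crawley-Boevey \cite{CB}. Its interest lies in the fact that $\K$ need not be algebraically closed and may have any characteristic.

\vskip 2mm
\noindent We proceed in the following order.
\begin{enumerate}[(1)]
\item Section \ref{review} recalls two known theorems and gives a block pattern that forces a matrix to be an $x$-composite.
\item Section \ref{lower} proves the last assertion of Theorem \ref{main}.
\item Section \ref{band} shows how to conjugate a matrix into that pattern, one diagonal at a time. Theorem \ref{ranks} and Corollary \ref{conseq} follow in Section \ref{traceonly}.
\item Section \ref{final} solves the trace equation inside $H$ and completes the proof of Theorem \ref{main}.
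\end{enumerate}

\section{Further notation}

We write $A\sim B$ for similarity and $D(A_1,\dots,A_p)$ for a block-diagonal matrix. For fixed $x$, the class of $x$-composites is closed under similarity and under block-diagonal sums. The set of integers from $i$ to $j$ is $\lcro i,j\rcro$.

\vskip 2mm
\noindent For $x\in\K^3$ and $r\in\Z^3$, we put
$$\tau(x):=x_1+x_2+x_3\qquad\text{and}\qquad r\cdot x:=r_1x_1+r_2x_2+r_3x_3.$$
An $x$-composite with ranks $r$ has trace $r\cdot x$. The \textbf{subsums} of $x$ are the scalars $\eps\cdot x$ with $\eps\in\{0,1\}^3$. If $\alpha$ is one of them, then $\alpha I_n$ is an $x$-composite.

\section{On linear combinations of three idempotents with prescribed coefficients}\label{review}

\begin{Rem}[Changing a sign]\label{flip}
We have $x_1P_1-x_1I_n=-x_1(I_n-P_1)$. Hence $A$ is an $x$-composite with ranks $r$ iff $A-x_1I_n$ is a $(-x_1,x_2,x_3)$-composite with ranks $(n-r_1,r_2,r_3)$. This substitution preserves $m(A)$, the numbers $|r_i-\frac n2|$ and the relation $\tr A=r\cdot x$. The same goes for the other two indices.
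\end{Rem}

The first of the following two results disposes of the two smallest fields. The second is needed only in Section \ref{infsection}.

\begin{theo}[{\cite[Proposition 9]{dSPsums}}]\label{smallfields}
Every square matrix over $\F_2$ or $\F_3$ is a sum of three idempotents.
\end{theo}

\begin{theo}[{\cite[Theorems 2 and 4]{dSPinfinite}}]\label{dSPinf}
Let $u$ be an endomorphism of an infinite-dimensional $\K$-vector space $V$, and let $x$ be proper. Then $u$ is an $x$-composite in each of the following cases:
\begin{enumerate}[(i)]
\item $\rk(u-\alpha\id)=\dim V$ for all $\alpha\in\K$;
\item there is an $\alpha\in\K$ such that $\rk(u-\alpha\id)$ is infinite and less than $\dim V$, and either $\alpha$ is a subsum of $x$ or $2\alpha=\tau(x)$.
\end{enumerate}
\end{theo}

We now describe the block pattern. Assume $\card\K\geq3$ and fix distinct scalars $\lambda_1,\lambda_2,\lambda_3$. Let $n=2k+s$ with $k\geq1$ and $s\geq0$. Given a map $\gamma:\lcro1,s\rcro\to\{1,2,3\}$, put
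$$s_\ell:=\card\gamma^{-1}(\ell)\qquad\text{and}\qquad\Lambda:=D(\lambda_{\gamma(1)},\dots,\lambda_{\gamma(s)}).$$

\begin{lemme}[Block criterion]\label{criterion}
Let $x$ be proper, and let
\begin{equation}\label{shape}
M=\begin{bmatrix}X&?&?\\ E&Z&F\\ ?&?&Y\end{bmatrix}
\qquad\text{with $X,Y\in\Mat_k(\K)$ and $Z=(z_{i,j})\in\Mat_s(\K)$.}
\end{equation}
Assume that, for some $G\in\GL_k(\K)$:
\begin{enumerate}[(i)]
\item $Y=\tau(x)I_k-GXG^{-1}$;
\item $z_{i,i}=x_{\gamma(i)}$ for all $i$, and $z_{i,j}=0$ whenever $i\neq j$ and $\gamma(i)=\gamma(j)$;
\item $F=-\Lambda EG^{-1}$.
\end{enumerate}
Then $M$ is an $x$-composite with ranks $(k+s_1,k+s_2,k+s_3)$.
\end{lemme}

\begin{proof}
After conjugating by $D(I_k,I_s,G)$, we may assume $G=I_k$. Write $\K^n=\K^k\times\K^s\times\K^k$, with projections $\pi_1,\pi_2,\pi_3$. Split $\K^s=V_1\oplus V_2\oplus V_3$, where $V_\ell$ is spanned by the standard vectors indexed by $\gamma^{-1}(\ell)$. For $w\in\K^k$, put $\iota_\ell(w):=(\lambda_\ell w,0,w)$. The range of the $\ell$-th idempotent will be
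$$U_\ell:=\{(\lambda_\ell w,z,w)\mid w\in\K^k,\ z\in V_\ell\},$$
which has dimension $k+s_\ell$.

Put $(\mu_1,\mu_2,\mu_3):=(\lambda_2-\lambda_3,\lambda_3-\lambda_1,\lambda_1-\lambda_2)$. These scalars are non-zero, and $\sum_\ell\mu_\ell\iota_\ell=0$. The sum map $U_1\times U_2\times U_3\to\K^n$ is onto. Its kernel has dimension $k$, so it consists of the triples $(\mu_\ell\iota_\ell(w))_\ell$ with $w\in\K^k$.

By surjectivity, $M=T_1+T_2+T_3$ for some linear maps $T_\ell:\K^n\to U_\ell$. Let $u=(\lambda_\ell w,z,w)\in U_\ell$. Then $\pi_2T_\ell u$ is the $V_\ell$-component of $\pi_2Mu$. By (iii),
$$\pi_2Mu=(\lambda_\ell I_s-\Lambda)Ew+Zz,$$
and by (ii) the $V_\ell$-component of this vector is $x_\ell z$. Thus $T_\ell u-x_\ell u$ lies in $U_\ell\cap\Ker\pi_2$, and there is a linear map $\varphi_\ell:U_\ell\to\K^k$ such that
$$\forall u\in U_\ell,\qquad T_\ell u-x_\ell u=\mu_\ell\,\iota_\ell(\varphi_\ell(u)).$$
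Since $\pi_1T_\ell=\lambda_\ell\pi_3T_\ell$, we have
$$\varphi_\ell(\mu_\ell\iota_\ell(w))=\pi_3T_\ell\iota_\ell(w)-x_\ell w=\pi_1T_\ell(w,0,0)+\pi_3T_\ell(0,0,w)-x_\ell w.$$
The sum of these three vectors is $(X+Y-\tau(x)I_k)w$, which is zero by (i). The maps $\varphi_\ell$ therefore have a common linear extension $\varphi:\K^n\to\K^k$.

Put $P_\ell:=x_\ell^{-1}(T_\ell-\mu_\ell\iota_\ell\varphi)$. This map takes its values in $U_\ell$ and is the identity on $U_\ell$, so it is an idempotent of rank $k+s_\ell$. Finally, $\sum_\ell x_\ell P_\ell=\sum_\ell T_\ell=M$.
\end{proof}

The second half of the next statement is already in \cite{Rabanovich,dSPLC3}.

\begin{cor}\label{dim2}
Assume $\card\K\geq3$, and let $C\in\Mat_2(\K)$.
\begin{enumerate}[(i)]
\item If $x$ is proper and $\tr C=\tau(x)$, then $C$ is an $x$-composite.
\item If $C$ is not scalar and $\tr C=a+b$ with $a,b\in\K^*$, then $C=aP+bQ$ for some idempotents $P,Q$.
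\end{enumerate}
\end{cor}

\begin{proof}
Point (i) is the case $k=1$, $s=0$ of Lemma \ref{criterion}. For (ii), a basis of the form $(v,Cv-av)$ gives
$C\sim\begin{bmatrix}a&y\\0&0\end{bmatrix}+\begin{bmatrix}0&0\\1&b\end{bmatrix}$ for some $y\in\K$.
\end{proof}

\section{A lower bound for the dimension of a universal subspace}\label{lower}

A large eigenspace imposes one condition on the coefficients, and the trace imposes another. The next lemma adapts a bound of Wang and Wu \cite{WangWu} for sums of three square-zero matrices. Its infinite-dimensional counterpart is \cite[Theorem 3]{dSPinfinite}.

\begin{lemme}\label{dominant}
Let $A\in\Mat_n(\K)$ be an $x$-composite, and let $\alpha\in\K$ satisfy $\rk(A-\alpha I_n)<\frac n4$. Then either $\alpha$ is a subsum of $x$, or $x$ is proper and $2\alpha=\tau(x)$.
\end{lemme}

\begin{proof}
Assume that $\alpha$ is not a subsum of $x=(a,b,c)$. Write $A=aP+bQ+cR$ with $P,Q,R$ idempotent. If $x$ is not proper, reorder the terms so that $c=0$. Put
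$$S:=aP+bQ\qquad\text{and}\qquad T:=S\bigl((a+b)I_n-S\bigr)=ab\,(P-Q)^2.$$
The matrix $T$ commutes with $P$. For $\lambda\in\{\alpha,\alpha-c\}$, put
$$W_\lambda:=\Ker(S-\lambda I_n)\qquad\text{and}\qquad N_\lambda:=\Ker\bigl(T-\lambda(a+b-\lambda)I_n\bigr),$$
so that $W_\lambda+PW_\lambda\subset N_\lambda$.

An eigenvector of $P$ lying in $W_\lambda$ would also be an eigenvector of $bQ$. This would give $\lambda\in\{0,a,b,a+b\}$, which is excluded. If $v$ and $Pv$ both lie in $W_\lambda$, it follows that $Pv=0$ and $v-Pv=0$. Hence $P$ induces an injection $W_\lambda\to N_\lambda/W_\lambda$, and
$$\dim N_\lambda\geq2\dim W_\lambda.$$
If $c=0$, this contradicts $\dim W_\alpha>\frac{3n}4$. So $x$ is proper.

Next, $W_\alpha$ contains $\Ker R\cap\Ker(A-\alpha I_n)$, and $W_{\alpha-c}$ contains $\im R\cap\Ker(A-\alpha I_n)$. Therefore
$$\dim W_\alpha+\dim W_{\alpha-c}\geq n-2\rk(A-\alpha I_n)>\tfrac n2,$$
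and $N_\alpha\cap N_{\alpha-c}\neq\{0\}$. The two corresponding eigenvalues of $T$ must then be equal. Their difference is $c\,(2\alpha-\tau(x))$, whence $2\alpha=\tau(x)$.
\end{proof}

We can now prove the last assertion of Theorem \ref{main}. Let $n\geq5$ and $\card\K>9(n+1)^3$, and let $H$ be an affine subspace that is not on the list.

\begin{enumerate}
\item Assume that $H$ has no proper point. The product of the three coordinate functions vanishes on $H$ and $\card\K>3$, so one of them vanishes on $H$. If $H$ were universal, every matrix of $\Mat_n(\K)$ would be a linear combination of two idempotents. By \cite[Theorem 1]{dSPLC3}, this is false for $n\geq4$.

\item Otherwise $H$ is a point or a line, and if it is a line in characteristic $2$, then $\tau$ does not vanish identically on it. For $\alpha\in\K$, let $H_\alpha$ be the set of all $x\in H$ such that $\alpha$ is a subsum of $x$ or $2\alpha=\tau(x)$.

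We can choose $\alpha$ so that $\card H_\alpha\leq9$. This is trivial for a point. On a line, each of the nine equations $\eps\cdot x=\alpha$ and $\tau(x)=2\alpha$ holds identically for at most one value of $\alpha$. Once these values are avoided, each equation has at most one solution.

At most $9(n+1)^3$ scalars have the form $r\cdot x$ with $x\in H_\alpha$ and $r\in\lcro0,n\rcro^3$. Choose $\beta$ so that the trace of $A:=D(\alpha I_{n-1},\beta)$ is none of them. By Lemma \ref{dominant}, $A$ is an $x$-composite for no $x\in H$.
\end{enumerate}

\section{Band matrices, and the key lemma}\label{band}

We need two classical facts, whose short proofs we include. The first is a special case of Rosenbrock's control structure theorem \cite{Rosenbrock}.

\begin{lemme}\label{rosenbrock}
Let $A\in\Mat_n(\K)$ and $m(A)\leq k\leq n$. Then $\K^n$ has a basis $(e_1,\dots,e_n)$ such that $Ae_i=e_{i+k}$ for all $i\leq n-k$.
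\end{lemme}

\begin{proof}
The rational canonical form gives vectors $v_1,\dots,v_k$ and integers $l_1\geq\dots\geq l_k\geq0$ such that the vectors $A^jv_i$, for $0\leq j<l_i$, form a basis. Choose these data with $\sum l_i^2$ minimal.

Suppose $l_1\geq l_k+2$. Let $W$ be the hyperplane spanned by the basis vectors other than $A^{l_1-1}v_1$. For some $\eps\in\{0,1\}$, the vector $v:=v_k+\eps A^{l_1-l_k-1}v_1$ satisfies $A^{l_k}v\notin W$. Replacing $A^jv_k$ with $A^jv$ for all $j<l_k$ gives another basis of $W$. We may thus replace $(v_k,l_1,l_k)$ with $(v,l_1-1,l_k+1)$ and reorder, which contradicts minimality.

Hence $l_1\leq l_k+1$, and the vectors $e_{i+jk}:=A^jv_i$ form the required basis.
\end{proof}

The second fact is a form of the theorem of Albert and Muckenhoupt \cite{AM} on commutators, and the proof follows their idea.

\begin{lemme}\label{commutator}
Assume $\card\K\geq3$. Every $B\in\Mat_g(\K)$ with trace zero can be written $X-GXG^{-1}$ with $X\in\Mat_g(\K)$ and $G\in\GL_g(\K)$.
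\end{lemme}

\begin{proof}
It suffices to find an invertible cyclic matrix $G$ such that $B$ is orthogonal to $\K[G]$ for the trace form. Indeed, the range of $W\mapsto WG-GW$ is the orthogonal of the commutant of $G$, and this commutant is $\K[G]$. We then have $B=WG-GW$ for some $W$, and we take $X:=WG$.

Let $J$ be the upper triangular nilpotent Jordan block of size $g$. Then $\tr(BJ^j)$ is the sum of the entries on the $j$-th subdiagonal of $B$. So $G:=I_g+J$ works if $B$ vanishes below its first subdiagonal and the entries of that subdiagonal add up to zero. The statement is invariant under similarity, so this settles the triangularizable case.

Otherwise, take $B$ in rational canonical form. If at least two subdiagonal entries are non-zero, a diagonal conjugation gives them arbitrary non-zero values. As $\card\K\geq3$, these can be chosen with sum zero. If exactly one is non-zero, then $g=2$, because an invariant factor of degree $1$ would make $B$ triangularizable. In that case $B$ has zero diagonal, and $G:=D(1,\theta)$ works for any $\theta\notin\{0,1\}$.
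\end{proof}

Now let $n=2k+s$ with $k\geq1$ and $s\geq0$, and put
$$g:=\gcd(n,k),\qquad \nu:=n/g,\qquad \kappa:=k/g,\qquad q:=\nu-\kappa.$$
Thus $q\geq\kappa$, and $q$ is prime to $\kappa$. We view a matrix of $\Mat_n(\K)$ as a $\nu\times\nu$ array of \textbf{cells} belonging to $\Mat_g(\K)$.

The \textbf{diagonal $d$} consists of the positions $(i,j)$ of this array with $j-i=d$. We give $(i,j)$ the number $\min(i,j)$, so the positions of the diagonal $d$ are numbered from $1$ to $\nu-|d|$. Its \textbf{strand} $[t]$ is the set of its positions whose number is congruent to $t$ modulo $\kappa$.

A \textbf{band matrix} is one whose cells equal $I_g$ on the diagonal $-\kappa$ and vanish on the diagonals $d<-\kappa$. By Lemma \ref{rosenbrock}, every $A$ with $m(A)\leq k$ is similar to a band matrix. For $k=1$, band matrices are the good cyclic matrices of \cite{dSPLC3}, and the next lemma is the usual step in their reduction to companion form.

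\begin{lemme}\label{move}
Let $M$ be a band matrix and let $d>-\kappa$. Choose new values for the cells of the diagonal $d$, keeping the sum along each strand unchanged. Then $M$ is similar to a band matrix that has these values on the diagonal $d$ and agrees with $M$ on all diagonals $d'<d$.
\end{lemme}

\begin{proof}
Let $S$ be the band matrix that vanishes off the diagonal $-\kappa$. Let $U$ be supported on the diagonal $d+\kappa$. As $d+\kappa\geq1$, the matrix $U$ is strictly upper triangular, and
$$(I_n+U)M(I_n+U)^{-1}=M+(UM-MU)(I_n+U)^{-1}$$
agrees with $M+US-SU$ on all diagonals $d'\leq d$.

Let $(i,j)$ and $(i+\kappa,j+\kappa)$ be consecutive positions of a strand. If the only non-zero cell of $U$ is $W$, placed at $(i,j+\kappa)$, then $US-SU$ has $W$ at $(i,j)$, has $-W$ at $(i+\kappa,j+\kappa)$, and vanishes elsewhere. Every change that preserves the strand sums is a sum of such matrices, so it equals $US-SU$ for some $U$.
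\end{proof}

\begin{lemme}[Key lemma]\label{key}
Assume $\card\K\geq3$. Let $A\in\Mat_n(\K)$, where $n=2k+s$, $k\geq m(A)$ and $s\geq0$. Let $x$ be proper. Let $\gamma:\lcro1,s\rcro\to\{1,2,3\}$ satisfy $\gamma(i)\neq\gamma(i+k)$ for all $i\leq s-k$, and assume that
$$\tr A=k\,\tau(x)+\sum_{i=1}^sx_{\gamma(i)}.$$
Then $A$ is similar to a matrix that satisfies the conditions of Lemma \ref{criterion}.
\end{lemme}

\begin{proof}
We start from a band matrix similar to $A$, and apply Lemma \ref{move} for $d=-\kappa+1,\dots,\nu-1$ in turn. At each step the strand sums are given, and we have to choose the cells. In the notation of \eqref{shape}, our targets are as follows.
\begin{itemize}
\item As a matrix over $\K$, the block $Z$ will have entries $x_{\gamma(i)}$ at $(i,i)$, ones at $(i+k,i)$, and zeros elsewhere. This is consistent with the band shape. It implies condition (ii), by the assumption on $\gamma$.
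\item We will take $G=D(G_1,\dots,G_\kappa)$ with $G_1=\dots=G_{\kappa-1}=I_g$. The cell $G_\kappa$ will be chosen at step $d=0$.
\item The block $F$ will be given by condition (iii). The block $E$ lies on negative diagonals and $F$ lies on positive ones, so $E$ and $G$ are final before any cell of $F$ is chosen.
\end{itemize}
The cells of $Z$ and $F$ are thus imposed. Call a position \textbf{free} if it lies outside $X$, $Y$, $Z$ and $F$.

Put $e:=|d|$. On the diagonal $d$, the block $X$ occupies the positions $t\in\lcro1,\kappa-e\rcro$, and $Y$ occupies the positions $t+q$ for the same values of $t$. Condition (i) says that the cell at $t+q$ is the image of the cell at $t$ under a certain bijection. We picture this as an arrow from the strand $[t]$ to the strand $[t+q]$. Since $q$ is prime to $\kappa$, the full set of arrows $[t]\to[t+q]$, for $t\in\lcro1,\kappa\rcro$, is a single cycle through all the strands.

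Suppose $0<e<\kappa$. The arrows with $t>\kappa-e$ are then missing, so the cycle breaks into paths, some of which may consist of one strand. \emph{Along such a path, any strand sums can be achieved, provided that one of the two end strands has a free position.} Indeed, start from the opposite end. Fix the sum of each strand by means of the cell that links it to the next one, and use the free position in the last strand. Unused free cells are set to zero. Note also that the positions $t\in\lcro\kappa-e+1,\kappa\rcro$ are free: they lie to the right of $X$ if $d>0$, and below $X$ if $d<0$.

\vskip 2mm
\noindent\emph{The case $-\kappa<d<0$.} Here $G_\kappa$ is not yet known. The only arrow that involves it is the one with $t=\kappa-e$, because this position is $(\kappa,\kappa-e)$. We set both of its cells to zero, which satisfies (i) whatever $G_\kappa$ is, and we delete this arrow as well.

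Every resulting path ends at a strand with a free position, except possibly the path that ends at $[\kappa-e]$. At least two arrows have been removed from the cycle, so this path begins at $[t+q]$ for some $t\in\lcro\kappa-e+1,\kappa\rcro$. That strand contains the position $t':=t+q-\kappa$, which is $(t'+e,t')$. Since $t'\leq q<t'+e$, it lies to the left of $Y$ and is free. So all the paths can be handled.

\vskip 2mm
\noindent\emph{The case $d=0$.} Each strand has one position in $X$, one in $Y$, and the others in $Z$. Let $B_t$ be the required sum along $[t]$ minus the imposed cells of $Z$ on that strand. Let $X_1,\dots,X_\kappa$ be the diagonal cells of $X$. With indices taken modulo $\kappa$, we must solve
\begin{equation}\label{cycle}
X_t+\tau(x)I_g-G_{t-q}X_{t-q}G_{t-q}^{-1}=B_t\qquad\text{for all $t$.}
\end{equation}
The sum of these equations is
\begin{equation}\label{total}
X_\kappa-G_\kappa X_\kappa G_\kappa^{-1}=\sum_{t=1}^\kappa B_t-\kappa\,\tau(x)I_g.
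\end{equation}
The right-hand side has trace $\tr A-\sum_ix_{\gamma(i)}-k\,\tau(x)=0$. By Lemma \ref{commutator}, we can choose $X_\kappa$ and $G_\kappa$ satisfying \eqref{total}. Equations \eqref{cycle} for $t=q,2q,\dots,(\kappa-1)q$ then define the other cells $X_t$ one after the other. The remaining equation follows from \eqref{total}.

\vskip 2mm
\noindent\emph{The case $0<d<\kappa$.} Now $G$ is known. Every path ends at a strand $[t]$ with $t\in\lcro\kappa-e+1,\kappa\rcro$, and this strand has a free position.

\vskip 2mm
\noindent\emph{The case $d\geq\kappa$.} The diagonal meets neither $X$ nor $Y$. The first position of each non-empty strand lies to the right of $X$, so it is free and can be used to fix the sum.

\vskip 2mm
\noindent No step alters the diagonals treated before it, so the final matrix satisfies (i), (ii) and (iii).
\end{proof}

\begin{Rem}
When $s=0$ we have $\kappa=1$, and the proof comes down to writing one trace-zero matrix as a commutator. The use of commutators to split $2\times2$ block operators into idempotents goes back to Pearcy and Topping \cite{PT}.
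\end{Rem}

\section{When the trace is the only obstruction}\label{traceonly}

\begin{proof}[Proof of Theorem \ref{ranks}]
In case (a), Remark \ref{flip} allows us to assume $r_\ell\leq\frac n2$ for all $\ell$. Put
$$k:=r_1+r_2+r_3-n,\qquad s_\ell:=r_\ell-k,\qquad s:=s_1+s_2+s_3=n-2k.$$
The hypothesis reads $k\geq m(A)$. We have $s_1=n-r_2-r_3\geq0$ and $s_1\leq\frac n2-k=\frac s2$, and likewise for $s_2$ and $s_3$.

In case (b), write $n=2k+1$, so that $k\geq m(A)$. By Remark \ref{flip} we may assume $r=(k+1,k,k)$. Put $(s_1,s_2,s_3):=(1,0,0)$ and $s:=1$.

In both cases $0\leq s_\ell\leq\lceil s/2\rceil$. Hence there is a word of length $s$ with $s_\ell$ occurrences of each letter $\ell$ and no two equal neighbours. To build it, list equal letters consecutively, beginning with a most frequent one, and deal this list into the places $1,3,5,\dots$ and then $2,4,6,\dots$

Now enumerate $\lcro1,s\rcro$ by running through its residue classes modulo $k$ one after the other, each in increasing order. Define $\gamma$ by writing the word along this enumeration. Then $\gamma(i)\neq\gamma(i+k)$ for all $i\leq s-k$, and
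$$k\,\tau(x)+\sum_{i=1}^sx_{\gamma(i)}=r\cdot x=\tr A.$$
Lemmas \ref{key} and \ref{criterion} give the result.
\end{proof}

\begin{Rem}
Suppose that no subsum of $x$ is an eigenvalue of $A$. If $A$ is an $x$-composite with ranks $r$, then $\sum_i|r_i-\frac n2|\leq\frac n2$. Indeed, the substitution of Remark \ref{flip} preserves the assumption, so we may take $r_i\leq\frac n2$ for all $i$. As $A$ is invertible, $r_1+r_2+r_3\geq n$. For such matrices, the sufficient condition (a) therefore differs from a necessary one only by the term $m(A)$.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{conseq}]
Over $\F_2$ everything follows from Theorem \ref{smallfields}. So we assume $\card\K\geq3$, and choose data to which Theorem \ref{ranks} applies.
\begin{enumerate}[(i)]
\item Put $h:=\lfloor n/2\rfloor$. Assume first that $n$ is odd or $h.1_\K\neq0$. Take $r_1:=h$ if $h.1_\K\neq0$, and $r_1:=h+1$ otherwise. Take $r_3:=h$, and choose $r_2\in\{h,h+1\}$ so that $a:=(\tr A-r_2b-r_3c)/r_1$ is non-zero.

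Assume next that $n$ is even and $h.1_\K=0$. If $\tr A\neq0$, take $r=(h+1,h,h)$ and $a=\tr A$. If $\tr A=0$, take $r=(h,h,h)$ and $a=1$.
\item Write $t=r_1+r_2+r_3$ with integers that differ pairwise by at most $1$. If they are all $\leq\frac n2$ or all $\geq\frac n2$, then $\sum_i|r_i-\frac n2|=|t-\frac{3n}2|$ and case (a) applies. Otherwise case (b) applies.
\item The condition is clearly necessary. If it holds, then $\tr A=r\cdot x$ for some $r$, and we can change each $r_i$ modulo $p$ so that $|r_i-\frac n2|\leq\frac p2$. Then case (a) applies.\qedhere
\end{enumerate}
\end{proof}

\section{Every matrix has a decomposition with coefficients in $H$}\label{final}

It remains to prove cases (a) and (b) of Theorem \ref{main}. In case (a) we may assume that $H$ is a plane. Theorem \ref{ranks} applies only to proper points, so we first show that the trace equation has a proper solution in $H$.

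\subsection{Solving the trace equation on a plane}

In the next two lemmas, $H$ is an affine plane with a proper point, $h$ is an integer and $\theta\in\K$.

\begin{lemme}\label{odd}
Assume $\card\K\geq3$, and let $\alpha\in\K^*$. Then $r\cdot x=\theta$ for some $r\in\{h,h+1\}^3$ and some proper $x\in H$ that has a coordinate equal to $\alpha$.
\end{lemme}

\begin{proof}
If a coordinate is absent from the equation of $H$, we may assume that it is $x_1$. Then, in every case, $L:=\{x\in H\mid x_1=\alpha\}$ is a line that lies in no coordinate plane. It has at most one point with $x_2=0$ and at most one with $x_3=0$. Its other points are proper, and there is at least one of them.

Suppose that none of the affine functions $f_r:x\mapsto r\cdot x-\theta$ on $L$, for $r\in\{h,h+1\}^3$, has a proper zero. In particular, none is identically zero. One of $x_2,x_3$ is non-constant on $L$, so some $f_r$ is non-constant. Changing $r_1$ to its other value gives a function $f_{r'}=f_r\pm\alpha$. The zeros $y$ of $f_r$ and $y'$ of $f_{r'}$ are distinct, so they are the only two improper points of $L$. Exchanging $r$ and $r'$ if necessary, we have $y_2=0$ and $y'_2\neq0$.

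Now change the second entry of both $r$ and $r'$. This gives the functions $f:=f_r+\eta x_2$ and $f':=f_{r'}+\eta x_2$, where $\eta=\pm1$. As $f(y)=0$, the function $f$ is non-constant. Hence $f'=f\pm\alpha$ has a zero different from $y$, and this zero must be $y'$. But $f'(y')=\eta y'_2\neq0$, a contradiction.
\end{proof}

\begin{lemme}\label{even}
Assume $\card\K\geq4$. Then $r\cdot x=\theta$ for some proper $x\in H$ and some $r\in\Z^3$ with $\sum_i|r_i-h|\leq1$.
\end{lemme}

\begin{proof}
The affine functions on $\K^3$ have the basis $(1,x_1,x_2,x_3)$. The \emph{support} of a function is the set of basis elements that occur in it, and a \emph{monomial} is a function whose support has one element. Let $\omega=0$ be an equation of $H$. Since $H$ has a proper point, $\omega$ is not a monomial.

An affine function with no proper zero in $H$ is congruent to a monomial modulo $\K\omega$. This is clear if it is constant on $H$. Otherwise, its zeros in $H$ form a line with at least four points, none of them proper. Two of these points lie in the same plane $x_i=0$, hence so does the line. The function then agrees on $H$ with a non-zero multiple of $x_i$.

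Suppose that the lemma fails, and put $f:=h\,\tau-\theta$. Then $f$ is congruent to a monomial $\mu$, and each of the six functions $\mu\pm x_i$ is congruent to a monomial $\mu_i^\pm$. Whenever $\mu\notin\K x_i$, the function
\begin{equation}\label{three}
\mu\pm x_i-\mu_i^\pm
\end{equation}
is a non-zero multiple of $\omega$. As $\omega$ is not a monomial, its support then consists of that of $\mu$, of $x_i$, and of at most one more element.

If $\mu$ were constant, this support would contain all four basis elements, which is impossible. So we may assume $\mu=c\,x_1$ with $c\neq0$. The support of $\omega$ is then $\{x_1,x_2,x_3\}$, and we scale $\omega$ so that its coefficient on $x_1$ is $c$. We must have $\mu_2^\pm\in\K x_3$ and $\mu_3^\pm\in\K x_2$, so the four functions \eqref{three} with $i\in\{2,3\}$ all equal $\omega$. It follows that $\car(\K)=2$ and $\omega=c\,x_1+x_2+x_3$.

Finally, $f-\mu\in\K\omega$. Comparing coefficients on $x_2$ and then on $x_1$ gives $h-c=hc$. This reads $c=0$ if $h$ is even, and $1=0$ if $h$ is odd. Both are absurd.
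\end{proof}

\subsection{When $H$ is a plane}

Let $A\in\Mat_n(\K)$ and $m:=m(A)$. If $\card\K\leq3$, the coordinates of a proper point are $\pm1$. By Theorem \ref{smallfields} and Remark \ref{flip}, $A$ is then an $x$-composite for every proper $x$. From now on we assume $\card\K\geq4$.

\begin{itemize}
\item \emph{The case $m<\frac n2$.} Put $h:=\lfloor n/2\rfloor$ and $\theta:=\tr A$. If $n$ is even, combine Lemma \ref{even} with Theorem \ref{ranks}(a). If $n$ is odd, combine Lemma \ref{odd}, for $\alpha=1$, with Theorem \ref{ranks}(b).

\item \emph{The case where $m\geq\frac n2$ and the minimal polynomial has degree at least $3$.} If $j$ invariant factors have degree $1$, then $n\geq j+2(m-j)+1$. Hence $j\geq j_0$, where $j_0:=2m-n+1\geq1$. These factors are all equal, so the rational canonical form gives
$$A\sim D(\alpha I_{j_0},B)\qquad\text{with $\alpha\in\K$ and $m(B)=m-j_0$.}$$
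Put $h:=n-m-1$. Then $B$ has size $2h+1$, and $m(B)=h$.

Apply Lemma \ref{odd} with $\theta:=\tr B$, using $1$ in place of $\alpha$ if $\alpha=0$. We obtain a proper $x\in H$ of which $\alpha$ is a subsum, and $B$ is an $x$-composite by Theorem \ref{ranks}(b). Hence $A$ is an $x$-composite.

\item \emph{The case where the minimal polynomial has degree at most $2$.} We claim that $A=aP+bQ$ for some scalars $a,b$ and some idempotents $P,Q$. This is clear if $A$ is diagonalizable over $\K$. Otherwise, its rational canonical form consists of copies of one non-scalar $C\in\Mat_2(\K)$, together with possible $1\times1$ blocks $\alpha$ if the minimal polynomial has a double root $\alpha\in\K$. Choose $a,b\in\K^*$ with $a+b=\tr C$, taking $a=b=\alpha$ if there is such a root and it is non-zero. Corollary \ref{dim2}(ii) proves the claim.

Some coordinate, say $x_3$, occurs in the equation of $H$. Then $(a,b,c)\in H$ for some $c$, and we take the zero matrix as the third idempotent.
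\end{itemize}
This proves case (a) of Theorem \ref{main}.

\subsection{When $H$ is a line and $\car(\K)=2$}

On the plane $\tau=0$, the composites can be described completely. The result is an analogue of \cite[Theorem 1.3]{dSPnote}, which states that in characteristic $2$ every trace-zero matrix is a sum of three square-zero matrices.

\begin{prop}\label{car2}
Assume $\car(\K)=2$, and let $x$ be proper with $\tau(x)=0$. A matrix $A\in\Mat_n(\K)$ is an $x$-composite iff $\tr A\in\{0,x_1,x_2,x_3\}$.
\end{prop}

\begin{proof}
The set $\Gamma:=\{0,x_1,x_2,x_3\}$ is an additive group of order $4$. Hence $\card\K\geq4$, and the condition is necessary.

We prove the converse by induction on $n$. The case $n=1$ is clear. The case $n=2$ follows from Corollary \ref{dim2}: a matrix with non-zero trace is not scalar, and each $x_i$ is the sum of the other two. Let $n\geq3$, and put $m:=m(A)$ and $h:=\lfloor n/2\rfloor$.
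\begin{itemize}
\item Assume $m<\frac n2$. For $r$ equal to $(h,h,h)$ or to a permutation of $(h+1,h,h)$, the scalar $r\cdot x$ takes every value in $\Gamma$. So Theorem \ref{ranks} applies.
\item Assume that $m\geq\frac n2$ and no invariant factor has degree $1$. Then $A\sim D(C,\dots,C)$, with $m$ copies of some $C\in\Mat_2(\K)$. If $m$ is odd, then $\tr C=\tr A$ and we use the case $n=2$. If $m$ is even, then $\tr A=0$ and Theorem \ref{ranks}(a) applies with $r=(m,m,m)$.
\item Assume that $m\geq\frac n2$ and some invariant factor has degree $1$, with root $\alpha$. Then $A$ has $m$ Jordan blocks for $\alpha$. If two of them have size $1$, or one has size $2$, we split off a $2\times2$ block of trace zero and use induction. Otherwise $3m-2\leq n\leq2m$. As $n\geq3$, this forces $m=2$ and $n=4$, with blocks of sizes $1$ and $3$. Then $\tr A=0$, and Theorem \ref{ranks}(a) applies with $r=(2,2,2)$.\qedhere
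\end{itemize}
\end{proof}

\begin{Rem}
In particular, every square matrix over $\F_4=\{0,1,\zeta,\zeta^2\}$ is a $(1,\zeta,\zeta^2)$-composite. So the last assertion of Theorem \ref{main} needs some assumption on $\card\K$.
\end{Rem}

Now let $H$ be as in case (b) of Theorem \ref{main}, let $A\in\Mat_n(\K)$, and put $\theta:=\tr A$. By Proposition \ref{car2}, we only need a proper $x\in H$ with $\theta\in\{0,x_1,x_2,x_3\}$. If $\theta=0$, any proper point will do. Assume $\theta\neq0$. An improper point of $H$ with a coordinate equal to $\theta$ is then a permutation of $(\theta,\theta,0)$. Since $\tau$ vanishes on $H$, at most one coordinate is constant on $H$.
\begin{itemize}
\item Assume that one coordinate, say $x_3$, is constant. Its value is non-zero. If it equals $\theta$, any proper point will do. If not, the point of $H$ with $x_1=\theta$ is proper.
\item Otherwise, each coordinate takes the value $\theta$ at exactly one point of $H$. An improper point accounts for either zero or two of these three occurrences, so one of them is at a proper point.
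\end{itemize}
This completes the proof of Theorem \ref{main}.

\subsection{When the space is infinite-dimensional}\label{infsection}

\begin{cor}\label{infinite}
Let $H$ be as in case (a) or (b) of Theorem \ref{main}. Then every endomorphism $u$ of every $\K$-vector space $V$ is an $x$-composite for some $x\in H$.
\end{cor}

\begin{proof}
We may assume that $V$ is infinite-dimensional. For every $\alpha\in\K$, there is a proper $x\in H$ such that $\alpha$ is a subsum of $x$ or $2\alpha=\tau(x)$. This is automatic in case (b), and also if $\alpha=0$ or $\K=\F_2$. Otherwise it follows from Lemma \ref{odd}. By Theorem \ref{dSPinf}, only the case where some $u-\alpha\id$ has finite rank $\rho$ remains.

In that case $V=V_0\oplus V_1$, where $V_0$ is stable under $u$ and has finite dimension greater than $4\rho$, and $u=\alpha\id$ on $V_1$. By Theorem \ref{main}, $u_{|V_0}$ is an $x$-composite for some $x\in H$. If $\alpha$ is a subsum of $x$, we are done. If not, Lemma \ref{dominant} shows that $x$ is proper and $2\alpha=\tau(x)$. Moreover $\K\neq\F_2$, since $\alpha\notin\{0,x_1\}$. By Corollary \ref{dim2}(i), $\alpha I_2$ is an $x$-composite. As $V_1$ is a direct sum of $2$-dimensional subspaces, $u_{|V_1}$ is an $x$-composite, and hence so is $u$.
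\end{proof}

\begin{thebibliography}{10}

\bibitem{AM}
A.~A. Albert, B.~Muckenhoupt, On matrices of trace zero, \emph{Michigan Math. J.} \textbf{4} (1957), 1--3.

\bibitem{CB}
W.~Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, \emph{Duke Math. J.} \textbf{118} (2003), 339--352.

\bibitem{PT}
C.~Pearcy, D.~Topping, Sums of small numbers of idempotents, \emph{Michigan Math. J.} \textbf{14} (1967), 453--465.

\bibitem{Rabanovich}
V.~Rabanovich, Every matrix is a linear combination of three idempotents, \emph{Linear Algebra Appl.} \textbf{390} (2004), 137--143.

\bibitem{Rosenbrock}
H.~H. Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, London, 1970.

\bibitem{dSPLC3}
C.~de Seguins Pazzis, On decomposing any matrix as a linear combination of three idempotents, \emph{Linear Algebra Appl.} \textbf{433} (2010), 843--855; arXiv:0907.4949.

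\bibitem{dSPsums}
C.~de Seguins Pazzis, On sums of idempotent matrices over a field of positive characteristic, \emph{Linear Algebra Appl.} \textbf{433} (2010), 856--866; arXiv:0907.5360.

\bibitem{dSPnote}
C.~de Seguins Pazzis, A note on sums of three square-zero matrices, arXiv:1605.05131.

\bibitem{dSPinfinite}
C.~de Seguins Pazzis, Sums of three quadratic endomorphisms of an infinite-dimensional vector space, arXiv:1611.06131.

\bibitem{WangWu}
J.-H. Wang, P.~Y. Wu, Sums of square-zero operators, \emph{Studia Math.} \textbf{99} (1991), 115--127.

\end{thebibliography}

\end{document}
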